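\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem, centernot, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Hyperbolic Systems and Rigidity of Hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a self-map $f$ of a compact metric space is determined, up to conjugacy, by the map $2^f$ it induces on the hyperspace of closed sets. We prove that this is so for every mixing hyperbolic system, in particular for transitive Anosov diffeomorphisms and mixing shifts of finite type: if $g$ is an arbitrary map, then every conjugacy between $2^f$ and $2^g$ restricts to a conjugacy between $f$ and $g$. The same holds for exact finite-to-one maps. In the opposite direction, all infinite products of non-trivial mixing shifts of finite type induce one and the same system, the full shift over a Cantor alphabet. Thus $2^f$ determines neither the entropy nor the periods of $f$, even among mixing Cantor systems with shadowing.
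\end{abstract}

\maketitle

\section{Introduction}

Every continuous map $f\colon X\to X$ of a compact metric space acts on the space $2^X$ of non-empty closed subsets of $X$ by $2^f(A)=f(A)$. Since the work of Bauer and Sigmund \cite{BS}, the guiding problem about these induced systems has been to find out how much $f$ and $2^f$ know about each other.

The problem has been studied one property at a time. Positive entropy of $f$ forces infinite entropy of $2^f$ \cite{BS}, the map $2^f$ is transitive exactly when $f$ is weakly mixing \cite{Banks}, and $2^f$ has shadowing exactly when $f$ does \cite{FG}; see \cite{AAN} for many further results. Fern\'andez, Good and Puljiz \cite{FGP} compared the periods of the two maps. They showed, among other things, that a single non-recurrent point makes every positive integer a period of $2^f$.

Such results suggest that much is lost in passing to the hyperspace. Take any transitive Anosov diffeomorphism of a closed connected manifold. Its hyperspace is the Hilbert cube by the theorem of Curtis and Schori \cite{CS}, and the induced map is mixing, has shadowing, has infinite entropy and has all periods. None of these invariants tells two such diffeomorphisms apart, or even detects the dimension of the manifold.

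In this paper we consider all invariants at once and ask whether $2^f\cong 2^g$ implies $f\cong g$, where $\cong$ denotes topological conjugacy. Of course $f$ sits inside $2^f$ as the set of singletons, but a conjugacy need not respect inclusion, cardinality or diameter. The question is the dynamical counterpart of the problem of \emph{unique hyperspaces} in continuum theory \cite{Illanes}, and we know of no earlier treatment of it. Some hypothesis is needed, since by \cite{CS} the identity maps of any two non-degenerate Peano continua induce conjugate systems.

It turns out that for hyperbolic systems nothing is lost. Our main result, Theorem \ref{tm:hyp}, says that if $f$ is mixing and expansive and has shadowing, and $g$ is \emph{any} continuous map of a compact metric space, then every conjugacy between $2^f$ and $2^g$ maps the singletons onto the singletons. So the conjugacy class of $2^f$ is a complete invariant for transitive Anosov diffeomorphisms, mixing basic sets and mixing shifts of finite type, and it distinguishes them from all other systems. Theorem \ref{tm:exact} gives the same conclusion for exact finite-to-one maps, by a much simpler argument.

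Without expansivity the picture can be the exact opposite. In Theorem \ref{tm:collapse} we identify the induced map of an infinite product of non-trivial mixing shifts of finite type. Whatever the factors are, it is conjugate to the full shift over a Cantor alphabet. Hence finite products can be recovered from their hyperspaces, while infinite products all have the same one. In particular, maps of every positive entropy, and maps with and without periodic points, can induce conjugate systems (Corollary \ref{cor:entropy}).

The idea behind Theorem \ref{tm:hyp} is the following. Think of a closed set as a bundle of orbits. If some of them come together and later move apart, then they can be reconnected in several ways which $2^f$ barely distinguishes. A bundle which passes near a singleton, and is large both before and after, must contain such a crossing. A bundle which passes near a two-point set need not, because it can merge along one orbit and split along the other. A version of the first observation appears in Artigue's description of the maps $f$ for which $2^f$ is expansive \cite{Artigue}, and the bundles without crossings are a non-invariant analogue of the no-middle-cycle subshifts of Pavlov and Schmieding \cite{PS}. For Theorem \ref{tm:collapse} we prove a fibred version of a theorem of Kim and Roush on Boolean matrices \cite{KR} and combine it with a back-and-forth argument.

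\medskip

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:exact} deals with exact maps. In Section \ref{sec:expansive} we describe the expansive points of induced maps, which we use in Section \ref{sec:hyp} to prove the main theorem. Section \ref{sec:stable} gives a criterion for a system to be the shift over a Cantor alphabet, and in Section \ref{sec:collapse} we apply it to hyperspaces. Section \ref{sec:concluding} contains some questions.

\section{Preliminaries}\label{sec:prelim}

Spaces are non-empty, compact and metric, and maps are continuous. We write $H$ for the Hausdorff metric on $2^X$ and $F_1(X)$ for the set of singletons. A map $f\colon X\to X$ is \emph{hyperspace rigid} if, for every map $g\colon Y\to Y$, every conjugacy $\Phi\colon 2^X\to 2^Y$ between $2^f$ and $2^g$ satisfies $\Phi(F_1(X))=F_1(Y)$. In that case $\Phi$ restricts to a conjugacy between $f$ and $g$. This is trivially so if $X$ is a point, and we exclude that case in the proofs of rigidity.

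For a homeomorphism $f$ we put
\[
d^+(x,y)=\sup_{n\ge0}d(f^nx,f^ny),\qquad d^-(x,y)=\sup_{n\le0}d(f^nx,f^ny),
\]
and $d^\infty=\max\{d^+,d^-\}$. The corresponding diameters are $\diam^+$ and $\diam^-$, and $H^\infty$ is defined in the same way from $H$ and $2^f$. The homeomorphism $f$ is \emph{expansive} if there is $e>0$ such that $d^\infty(x,y)\le e$ implies $x=y$. It has \emph{shadowing} if for every $\eps>0$ there is $\delta>0$ such that, whenever $d(fx_n,x_{n+1})<\delta$ for all $n\in\Z$, some $x$ satisfies $d(f^nx,x_n)<\eps$ for all $n\in\Z$. By \cite{FG}, $f$ has shadowing if and only if $2^f$ does.

We call a homeomorphism \emph{hyperbolic} if it is expansive and has shadowing. These are the Smale spaces, also known as topologically Anosov homeomorphisms. A surjective map is hyperbolic if its natural extension, the shift on its space of full orbits, is hyperbolic. We use the following standard facts about a mixing hyperbolic homeomorphism of a space with more than one point; see \cite{AH}. There are no isolated points, the periodic points are dense, and for any fixed points $z,p$ of $f^N$ there is a \emph{heteroclinic point from $z$ to $p$}, that is, a point $u$ with $f^{-jN}u\to z$ and $f^{jN}u\to p$ as $j\to\infty$.

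By \cite[Theorem 5.1]{Fathi}, an expansive homeomorphism admits a compatible metric and constants $k>1$, $e_0>0$ such that
\[
\max\{d(fx,fy),\,d(f^{-1}x,f^{-1}y)\}\ge\min\{k\,d(x,y),\,e_0\}\quad\text{for all }x,y.
\]
We always use such a metric, and we fix $0<e<e_0$ and $\lambda=1/k$. Then
\begin{equation}\label{eq:contract}
d^{\pm}(x,y)\le e\implies d(f^{\pm1}x,f^{\pm1}y)\le\lambda\, d(x,y).
\end{equation}
Indeed, if the conclusion failed while $d^\pm(x,y)\le e$, then from the next step on the distance would be multiplied by at least $k$ at every step, which is impossible. In particular $e$ is an expansivity constant.

For shifts of finite type we refer to \cite{LM}. They are two-sided, and \emph{non-trivial} means having more than one point.

\section{A simple result}\label{sec:exact}

We begin with a class of non-invertible maps for which the singletons can be found by counting. A map $f\colon X\to X$ is \emph{exact} if every non-empty open set is mapped onto $X$ by some iterate, and hence by all later ones. Mixing piecewise strictly monotone interval maps, and rational maps of degree at least two on their Julia sets, are exact and finite-to-one.

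\begin{theorem}\label{tm:exact}
Every exact finite-to-one map is hyperspace rigid.
\end{theorem}

\begin{proof}
Let $\Phi\colon 2^X\to2^Y$ conjugate $2^f$ to $2^g$, with $f$ exact and finite-to-one. If $V_1,\dots,V_m$ are closed sets which $f^n$ maps onto $X$, then $f^n$ maps $\bigcup_i(V_i\cap f^{-n}A)$ onto $A$, for every $A\in2^X$. Choosing the $V_i$ to be small balls, we see that $2^f$ is exact, and so $2^g$ is exact. Applying this to the family of closed subsets of a given open set shows that $g$ is exact. In particular neither space has isolated points.

Let $\nu_n(A)$ be the number of preimages of $A$ under the $n$th iterate of the induced map. Clearly $\nu_n(\Phi A)=\nu_n(A)$. The following two observations apply to $f$ as well as to $g$.

If $A\in 2^Y$ is infinite, then some $\nu_n(A)$ is infinite. Indeed, take disjoint closed sets $V_0,V_1$ which $g^n$ maps onto $Y$, and consider the sets $(V_0\cap g^{-n}A)\cup\{z\}$ with $z\in V_1\cap g^{-n}A$.

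If $A$ is finite and $a_n(y)=|g^{-n}(y)|$, then
\[
\nu_n(A)=\prod_{y\in A}\bigl(2^{a_n(y)}-1\bigr),
\]
where the product is infinite if some $a_n(y)$ is. By exactness $a_n(y)\to\infty$. So if $|A|\ge2$ and all the $a_n(y)$ are finite, then for large $n$ we have $2^{D-1}<\nu_n(A)<2^D-1$, where $D=\sum_{y\in A}a_n(y)$.

Consequently, all $\nu_n(A)$ are finite if and only if $A$ is a finite set of points with finite fibres under all iterates. Such a set is a singleton if and only if $\nu_n(A)+1$ is a power of two for every $n$. This gives $\Phi(F_1(X))\subseteq F_1(Y)$. The images of the finite subsets of $X$ are dense in $2^Y$, so the points $y$ with all $a_n(y)$ finite are dense in $Y$. For each of them $\Phi^{-1}\{y\}$ is a singleton, and the reverse inclusion follows by continuity.
\end{proof}

\section{Expansive points of induced maps}\label{sec:expansive}

For a homeomorphism there are no preimages to count, and we need a different invariant. Let $g\colon Y\to Y$ be a homeomorphism. We say that $B\in2^Y$ is an \emph{$\eps$-expansive point} of $2^g$ if $H^\infty(B,B')\le\eps$ implies $B'=B$, and we write $\E_\eps(g)$ for the invariant set of all such $B$. An \emph{expansive point} is one which is $\eps$-expansive for some $\eps>0$. By uniform continuity, a conjugacy between $2^f$ and $2^g$ maps each $\E_\eps(f)$ into some $\E_{\eps'}(g)$.

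We shall compare this notion with one which refers to the points of $B$. Call $B$ \emph{$(\delta,c)$-sparse} if, for all $n\in\Z$ and all $x,y\in g^nB$,
\[
d(x,y)<\delta\implies d^+(x,y)\le c\ \text{ or }\ d^-(x,y)\le c.
\]
Closed subsets of a $(\delta,c)$-sparse set are $(\delta,c)$-sparse. Since $d^+$ and $d^-$ are lower semicontinuous, the $(\delta,c)$-sparse sets form a closed subset of $2^Y$.

\begin{lemma}\label{lm:sparse}
Let $B$ be $(\delta,c)$-sparse.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $P\subseteq g^nB$ and $\diam P<\delta$. If $\diam^+P>2c$, then $\diam^-P\le4c$. In particular, one of $\diam^+P$ and $\diam^-P$ is at most $4c$.
\item If $g^NB=B$ and $z\in B$ lies in a minimal set of $g^N$, then $d^\infty(z,g^mz)\le c$ for some $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $u,v\in P$ with $d^+(u,v)>2c$, so that $d^-(u,v)\le c$. Every $z\in P$ has $d^+(z,u)>c$ or $d^+(z,v)>c$. Hence $d^-(z,u)\le c$ or $d^-(z,v)\le c$, and in both cases $d^-(z,u)\le2c$.

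(b) Choose a positive multiple $m$ of $N$ with $d(z,g^mz)<\delta$. Then the function $u\mapsto d(u,g^mu)$ is at most $c$ on the forward or on the backward orbit of $z$. The closure of either contains the full orbit.
\end{proof}

\begin{proposition}\label{prop:crossing}
Suppose that $g$ has shadowing. For all $\eps,c>0$ there is $\delta>0$ such that every element of $\E_\eps(g)$ is $(\delta,c)$-sparse.
\end{proposition}

\begin{proof}
Let $\gamma=\min\{\eps,c/2\}$. By shadowing there is $\delta>0$ such that, whenever $d(u,v)<2\delta$, we can choose a point $[u,v]$ with
\[
d^-([u,v],u)\le\gamma\qquad\text{and}\qquad d^+([u,v],v)\le\gamma .
\]
Suppose that $B\in\E_\eps(g)$ contains points $x,y$ with $d(x,y)<\delta$, $d^+(x,y)>c$ and $d^-(x,y)>c$. Put $U=\{z\in B\mid d(z,x)<\delta\}$ and
\[
B'=(B\setminus U)\cup\overline{\{[z,y],\,[y,z]\mid z\in U\}}.
\]
Each $z\in U$ is followed within $\gamma$ by $[z,y]$ in the past and by $[y,z]$ in the future. Each of these new points is, at every time, within $\gamma$ of the orbit of $z$ or of $y$. So $H^\infty(B,B')\le\eps$. On the other hand, every point $w$ of the closure above has $d^+(w,y)\le\gamma$ or $d^-(w,y)\le\gamma$. Hence $x\notin B'$ and $B'\ne B$, a contradiction. As $\E_\eps(g)$ is invariant, this proves the claim.
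\end{proof}

The next result is what allows us to assume nothing about the second system in the main theorem.

\begin{proposition}\label{prop:singleton}
Suppose that $g$ has shadowing. Every $B\in\E_\eps(g)$ contains a point $y$ with $\{y\}\in\E_\eps(g)$.
\end{proposition}

\begin{proof}
We first show that $B$ has an isolated point. Suppose not. In what follows, open subsets of $B$ are relatively open and non-empty.

Every open subset of $B$ has $n$th image of diameter greater than $\eps$ for arbitrarily large $|n|$. To see this, fix $N$ and pass to a smaller open set $V$ with $\diam g^nV\le\eps$ for $|n|\le N$. Take an open $V'\subsetneq V$. Since $B\setminus V'\neq B$, for some $n$ a point of $g^nV'$ is more than $\eps$ away from $g^n(B\setminus V')$. Thus $\diam g^nV>\eps$, and $|n|>N$.

By Proposition \ref{prop:crossing}, $B$ is $(\delta,\eps/4)$-sparse for some $\delta$. Let $U\subseteq B$ be open with $\diam U<\delta$. By Lemma \ref{lm:sparse}(a), after replacing $g$ with $g^{-1}$ if necessary, $\diam^+U\le\eps$. Therefore
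\begin{equation}\label{eq:spread}
\text{every open $V\subseteq U$ has $\diam g^{-n}V>\eps$ for arbitrarily large $n>0$.}
\end{equation}
So every such $V$ contains two open sets whose images at some negative time are more than $\eps$ apart. Splitting repeatedly, we find as many points of $U$ as we like, any two of which are more than $\eps$ apart at some negative time.

Cover $Y$ by finitely many open sets of diameter less than $\delta$. Take more of these points than there are sets in the cover, and let $-m$ precede all the times involved. At time $-m$ two of the points lie in the same member $O$ of the cover. Then $P=O\cap g^{-m}B$ has $\diam^+P>\eps$, and so $\diam^-P\le\eps$ by Lemma \ref{lm:sparse}(a). The open set $V=U\cap g^mP$ now contradicts \eqref{eq:spread}.

Let $y$ be an isolated point of $B$. If $B=\{y\}$ we are done. Otherwise $B\setminus\{y\}\in2^Y$, and so for some $n$ the point $g^ny$ is more than $\eps$ away from the rest of $g^nB$. Suppose that $H^\infty(\{y\},C)\le\eps$. Then $H^\infty(B,B\cup C)\le\eps$, which gives $C\subseteq B$. Looking at time $n$ we get $C=\{y\}$.
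\end{proof}

For an expansive homeomorphism $f$ we say \emph{$\delta$-sparse} for $(\delta,e/4)$-sparse. In this case Proposition \ref{prop:crossing} has a converse.

\begin{proposition}\label{prop:converse}
Suppose that $f$ is expansive. For every $\delta>0$ there is $\eps>0$ such that every $\delta$-sparse set belongs to $\E_\eps(f)$.
\end{proposition}

\begin{proof}
Fix $0<r\le e$ with $2r<\delta$, and put $\eta=(1-\lambda)r/2$. Choose $0<\eps\le\eta$ so that $d(u,v)\le\eps$ implies $d(f^{\pm1}u,f^{\pm1}v)\le\eta$. We claim that
\begin{equation}\label{eq:claim}
\text{if $B$ is $\delta$-sparse and $d(f^nx,f^nB)\le\eps$ for all $n\in\Z$, then $x\in B$.}
\end{equation}
This suffices. For if $H^\infty(B,B')\le\eps$, then \eqref{eq:claim} gives $B'\subseteq B$. So $B'$ is $\delta$-sparse too, and \eqref{eq:claim} gives $B\subseteq B'$.

To prove \eqref{eq:claim}, consider the closed sets
\[
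Q_n=\{b\in B\mid d(f^nb,f^nx)\le r\},
\]
and choose $b_n\in B$ with $d(f^nb_n,f^nx)\le\eps$. Note that $b_n\in Q_n\cap Q_{n+1}$. Call $n$ \emph{stable} if $\diam^+f^nQ_n\le e$, and \emph{unstable} if $\diam^-f^nQ_n\le e$. By Lemma \ref{lm:sparse}(a) every integer is of at least one kind.

If $n$ is stable and $b\in Q_n$, then comparing $b$ with $b_n$ and using \eqref{eq:contract} gives
\[
d(f^{n+1}b,f^{n+1}x)\le\lambda(r+\eta)+\eta\le r .
\]
Thus $Q_n\subseteq Q_{n+1}$ for stable $n$, and likewise $Q_n\subseteq Q_{n-1}$ for unstable $n$. If $n$ is stable then so is $n+1$. Indeed, if $n+1$ is unstable, then $Q_{n+1}\subseteq Q_n$ and hence $\diam^+f^{n+1}Q_{n+1}\le e$ anyway.

So there is $n_0\in\Z\cup\{\pm\infty\}$ such that the sequence $(Q_n)$ is decreasing for $n<n_0$ and increasing for $n\ge n_0$. Every finite intersection of the $Q_n$ therefore contains some $Q_j\cap Q_{j+1}$ and is non-empty. By compactness there is $b\in\bigcap_nQ_n$. Then $d^\infty(b,x)\le e$, and $x=b\in B$.
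\end{proof}

\begin{remark}\label{rem:closed}
Let $f$ be a hyperbolic homeomorphism. By Propositions \ref{prop:crossing} and \ref{prop:converse}, the expansive points of $2^f$ are exactly the sets which are $\delta$-sparse for some $\delta$. In particular every finite set of periodic points is expansive. Since the $\delta$-sparse sets form a closed family, the closure of each $\E_\eps(f)$ consists of expansive points.
\end{remark}

\section{Hyperbolic systems are hyperspace rigid}\label{sec:hyp}

\begin{theorem}\label{tm:hyp}
Let $f\colon X\to X$ be a mixing hyperbolic map, and let $g\colon Y\to Y$ be any continuous map of a compact metric space. Then every conjugacy between $2^f$ and $2^g$ maps $F_1(X)$ onto $F_1(Y)$. In particular, $2^f\cong2^g$ if and only if $f\cong g$.
\end{theorem}

The proof rests on a way of passing from one periodic point of $2^f$ to another through uniformly expansive orbits.

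\subsection{Linked sets}
In this subsection $f$ is a mixing hyperbolic homeomorphism. We say that $Z\in2^X$ is \emph{linked to} $A\in2^X$ if there are $\delta>0$ and $\delta$-sparse sets $B_k\to A$ such that $Z$ belongs to both the $\alpha$-limit set and the $\omega$-limit set of every $B_k$ under $2^f$. It is essential that $\delta$ does not depend on $k$.

\begin{lemma}\label{lm:link}
Let $\Phi$ conjugate $2^f$ to $2^g$, where $g$ is a homeomorphism with shadowing. If $Z$ is linked to $A$ and $\Phi(A)$ is a singleton, then $\Phi(Z)$ is a singleton.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:converse}, the sets $\Phi(B_k)$ all lie in one $\E_\eps(g)$. Given $c>0$, they are all $(\delta',c)$-sparse for some $\delta'>0$, by Proposition \ref{prop:crossing}. They converge to a singleton, so $\diam\Phi(B_k)<\delta'$ for large $k$. By Lemma \ref{lm:sparse}(a), either all forward or all backward images of this set have diameter at most $4c$. Both families accumulate at $\Phi(Z)$, so $\diam\Phi(Z)\le4c$.
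\end{proof}

\begin{lemma}\label{lm:finite}
Let $A$ be an expansive periodic point of $2^f$ with $|A|\ge2$, and let $A_0$ be the set of periodic points of $f$ in $A$. Then $A_0$ is finite, $|A_0|\ge2$, and $A_0$ is linked to $A$.
\end{lemma}

\begin{proof}
The set $A$ is $\delta$-sparse for some $\delta$. If two points of $A_0$ are less than $\delta$ apart, then by periodicity they are within $e/4$ of each other at all times, and so they coincide. Thus $A_0$ is finite. Choose $N$ so that $f^NA=A$ and $f^N$ fixes every point of $A_0$. By Lemma \ref{lm:sparse}(b) and expansivity, every minimal set of $f^N|_A$ is a single point of $A_0$. In particular $A_0\neq\emptyset$.

Suppose that $A_0=\{p\}$, and let $P=\{x\in A\mid d(x,p)<\delta/3\}$. By Lemma \ref{lm:sparse}(a) and symmetry we may assume that $\diam^+P\le e$. The $\alpha$-limit set of any $x\in A$ under $f^N$ contains a minimal set, and hence contains $p$. So $d^+(f^{-jN}x,p)\le e$ for arbitrarily large $j$. This gives $d^\infty(x,p)\le e$ and $x=p$, contrary to $|A|\ge2$.

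Finally, take finite sets $B_k\to A$ with $A_0\subseteq B_k\subseteq A$. They are $\delta$-sparse. List the points of $B_k$ as a tuple and let $f^N$ act on it coordinatewise. Its $\alpha$- and $\omega$-limit sets each contain a minimal set. The coordinates of a point of such a minimal set lie in $A_0$, and they include every point of $A_0$ because these are fixed. So $A_0$ lies in both limit sets of $B_k$.
\end{proof}

\begin{lemma}\label{lm:strands}
Let $A$ and $Z$ be finite sets of periodic points with either $|Z|\ge|A|\ge2$ or $|Z|=|A|=1$. Then $Z$ is linked to $A$.
\end{lemma}

\begin{proof}
Let $f^N$ fix every point of $A\cup Z$. We choose surjections $\alpha,\beta\colon Z\to A$. If $|A|\ge2$, pick distinct $p,q\in A$ and arrange that $\alpha$ is one-to-one outside $\alpha^{-1}(p)$ and $\beta$ is one-to-one outside $\beta^{-1}(q)$. Call a pair $(z,z')\in Z\times Z$ a \emph{strand} if $\alpha(z)=\beta(z')$, and call this common value its \emph{centre}. Since $p\ne q$, two strands with the same centre agree in at least one coordinate.

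For each $z\in Z$ choose a heteroclinic point $u_z$ from $z$ to $\alpha(z)$, and a heteroclinic point $v_z$ from $\beta(z)$ to $z$. To a strand $(z,z')$ and $k\in\N$ we associate the sequence
\[
\xi_n=\begin{cases}f^{n+kN}u_z,& n<0,\\ f^{n-kN}v_{z'},& n\ge0.\end{cases}
\]
It is a pseudo-orbit with a single jump, whose size tends to $0$ as $k\to\infty$. So it is shadowed within $\eta_k$ by a point $x_k(z,z')$, where $\eta_k\to0$. Let $B_k$ be the set of these points, one for each strand. Then $B_k\to A$. Once $\eta_k\le e$, \eqref{eq:contract} shows that $x_k(z,z')$ is heteroclinic from $z$ to $z'$, and so $f^{jN}B_k\to Z$ as $j\to\pm\infty$.

It remains to check that the $B_k$ are uniformly sparse. There are $\rho>0$ and $n_0\in\N$ such that, for all distinct $z,w\in Z$:
\begin{enumerate}[label=(\roman*)]
\item if $\alpha(z)\ne\alpha(w)$, then $d(f^nu_z,f^nu_w)\ge\rho$ for all $n\in\Z$;
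\item if $\alpha(z)=\alpha(w)$, then $d(f^nu_z,f^nu_w)\ge\rho$ for $n<n_0$, and this distance is at most $e/8$ for $n\ge n_0$;
\end{enumerate}
and such that the same holds for $\beta$ and the points $v_z$, with time reversed. This is because the orbits of two distinct periodic points stay a positive distance apart at equal times.

Let $k$ be so large that $kN>n_0$ and $2\eta_k\le\min\{\rho/2,e/8\}$, and consider the points of $B_k$ given by two different strands. If the centres differ, then by (i) the two orbits are at least $\rho/2$ apart at all times. Suppose that the strands have the same second coordinate. Their pseudo-orbits coincide for $n\ge0$. By (ii), the two orbits are at least $\rho/2$ apart for $n<n_0-kN$, and at most $e/4$ apart from then on. The case of equal first coordinates is symmetric. Hence $B_k$ is $(\rho/2)$-sparse.
\end{proof}

\subsection*{Proof of Theorem \ref{tm:hyp}}
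Let $\Phi\colon2^X\to2^Y$ be a conjugacy. Suppose first that $f$ is a homeomorphism. Then $2^g$ is a homeomorphism with shadowing, and hence so is $g$.

We claim that the periodic points $y$ for which $\{y\}$ is an expansive point of $2^g$ are dense in $Y$. Let $O\subseteq Y$ be open and non-empty. Finite sets of periodic points are dense in $2^X$, so by Remark \ref{rem:closed} there is an expansive point $B\subseteq O$ of $2^g$ with $g^NB=B$ for some $N$. By Proposition \ref{prop:singleton}, $B$ contains a point $y'$ with $\{y'\}\in\E_\eps(g)$ for some $\eps$. Let $y\in B$ belong to a minimal set of $g^N$ inside the closure of the $g^N$-orbit of $y'$. Then $\{y\}$ lies in the closure of $\E_\eps(g)$. The last statement of Remark \ref{rem:closed} is invariant under conjugacy, so $\{y\}\in\E_c(g)$ for some $c>0$. By Proposition \ref{prop:crossing}, $B$ is $(\delta,c)$-sparse for this $c$ and some $\delta$. Lemma \ref{lm:sparse}(b) gives $d^\infty(y,g^my)\le c$ for some $m\ge1$, and hence $g^my=y$. This proves the claim.

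Take such a point $y$ and put $A=\Phi^{-1}\{y\}$, an expansive periodic point of $2^f$. Suppose that $|A|\ge2$. By Lemmata \ref{lm:finite} and \ref{lm:link}, $\Phi(A_0)$ is a singleton and $|A_0|\ge 2$. By Lemmata \ref{lm:strands} and \ref{lm:link}, $\Phi(Z)$ is then a singleton for every finite set $Z$ of periodic points with $|Z|\ge|A_0|$. These sets are dense in $2^X$, because $X$ has no isolated points. So every closed subset of $Y$ is a singleton. This makes $2^Y$, and hence $X$, a single point, a case we have excluded.

Thus $A$ is a singleton, and by the claim $\Phi^{-1}(F_1(Y))\subseteq F_1(X)$. By Lemma \ref{lm:strands}, every periodic singleton is linked to $A$, and so is mapped by $\Phi$ to a singleton. By density, $\Phi(F_1(X))\subseteq F_1(Y)$.

Now let $f$ be a mixing hyperbolic surjection. Then $2^g$ is onto, and therefore so is $g$. Let $(\hat X,\hat f)$ and $(\hat Y,\hat g)$ be the natural extensions. A closed subset of $\hat X$ is determined by its coordinate projections. Conversely, a full orbit $(A_n)$ of $2^f$ is the sequence of projections of the closed set $\{\bar x\in\hat X\mid x_n\in A_n\text{ for all }n\}$. This identifies $2^{\hat f}$ with the natural extension of $2^f$, and singletons with full orbits of singletons. The same holds for $g$, so $\Phi$ induces a conjugacy between $2^{\hat f}$ and $2^{\hat g}$. As $\hat f$ is mixing and hyperbolic, this conjugacy maps singletons onto singletons. Projecting to the zeroth coordinate, so does $\Phi$.\qed

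\begin{remark}
The theorem applies in particular to $g=f$. If $f$ is a mixing hyperbolic homeomorphism, then every homeomorphism of $2^X$ which commutes with $2^f$ preserves $F_1(X)$. It follows, for example, that $2^f$ has a $k$th root if and only if $f$ has one.
\end{remark}

\section{Stably trivial extensions}\label{sec:stable}

We now prepare for the opposite phenomenon. In this section a \emph{system} is a homeomorphism, always denoted by $T$, of a zero-dimensional space, and a \emph{morphism} is a continuous equivariant map. A \emph{subshift} has a finite alphabet. Let $C=\{0,1\}^\N$ be the Cantor set, and let
\[
\Omega=C^\Z,\qquad \Omega_j=(\{0,1\}^j)^\Z
\]
carry the shift maps. Thus $\Omega=\varprojlim\Omega_j$ and $\Omega\cong\Omega\times\Omega\cong\Omega^\N$.

A morphism $\pi\colon E\to B$ is \emph{stably trivial} if there is a conjugacy $E\times\Omega\to B\times\Omega$ over $B$, that is, one whose first coordinate is $\pi$. Such a morphism is onto. Conjugacies and the projections $B\times\Omega\to B$ are stably trivial, and so is the product of a stably trivial morphism with an identity map. If $b\mapsto V(b)$ is a locally constant function from $B$ to the non-empty subsets of a finite set, we call
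\[
\{(b,v)\mid v_n\in V(T^nb)\text{ for all }n\in\Z\}\to B
\]
a \emph{free extension}.

\begin{lemma}\label{lm:stable}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\pi\colon E\to B$ is stably trivial and $\rho\colon B\to B'$ is a morphism, then $\rho\pi$ is stably trivial if and only if $\rho$ is.
\item Free extensions are stably trivial.
\item If all the maps in $B_0\leftarrow B_1\leftarrow\cdots$ are stably trivial, then so is $\varprojlim B_j\to B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that a conjugacy over $B$ is a conjugacy over $B'$. For (b), fix a homeomorphism $S\times C\to C$ for each of the finitely many values $S$ of $V$, and apply these at every site. For (c), the trivialisation of $B_j\to B_{j-1}$, applied to the last factor $\Omega$, gives a conjugacy $B_j\times\Omega^j\to(B_{j-1}\times\Omega^{j-1})\times\Omega$ over $B_{j-1}\times\Omega^{j-1}$. By induction we get conjugacies $B_j\times\Omega^j\to B_0\times\Omega^j$ over $B_0$ which commute with the bonding maps. Now pass to the limit.
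\end{proof}

A \emph{graph over $B$} consists of locally constant functions $b\mapsto V(b)$ and $b\mapsto R(b)$, where $V(b)$ is a subset of a fixed finite set and $R(b)\subseteq V(b)\times V(Tb)$. When $b$ is understood we write $V_n=V(T^nb)$ and $R_n=R(T^nb)$, and think of $V_n$ as the $n$th layer of a directed graph. Its \emph{path system} is
\[
E(R)=\{(b,v)\mid(v_n,v_{n+1})\in R_n\text{ for all }n\in\Z\}.
\]
When $B$ is a point, the next result amounts to the theorem of Kim and Roush that a primitive Boolean matrix of positive trace is strong shift equivalent to $[1]$; see \cite{KR} and \cite[Proposition B.1]{BKR}. The proof uses Boolean elementary equivalences, as theirs does. Related properties of subshifts are studied in \cite{PoS}.

\begin{proposition}\label{prop:boolean}
Let $R$ be a graph over $B$, and let $b\mapsto(b,s(b))$ be a morphism from $B$ to $E(R)$. Suppose there is $L\ge1$ such that for every $(b,v)\in E(R)$ there is $(b,v')\in E(R)$ with $v'_0=v_0$ and $v'_n=s(b)_n$ for $|n|\ge L$. Then $E(R)\to B$ is stably trivial.
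\end{proposition}

\begin{proof}
Write $s_n=s(b)_n$. All the modifications below depend on finitely many layers, and so they produce graphs over $B$. Call two graphs \emph{equivalent} if their path systems, multiplied by $\Omega$, are conjugate over $B$.

First delete every vertex of $V_n$ which is not on a path from $s_{n-L}$ to $s_{n+L}$. By hypothesis this does not change $E(R)$. Now every vertex can be reached from $s$ in $L$ steps, and can reach $s$ in $L$ steps.

We use the following move. Let $P_n$ be a relation on $V_n$, given by a locally constant function of $T^nb$, and compose relations from left to right. Then the graphs $PR=(P_nR_n)_n$ and $RP=(R_nP_{n+1})_n$ are equivalent. Indeed, the system of all $(b,v,u)$ with $(v_n,u_n)\in P_n$ and $(u_n,v_{n+1})\in R_n$ is a free extension of $E(PR)$ when we forget $u$, and of $E(RP)$ when we forget $v$.

\emph{Step 1.} We reduce to the case where every vertex can be reached from $s$ in one step. Suppose that $\ell\ge2$ steps suffice. Add to each layer a new vertex $s'_n$. Add an edge from $s_n$ to $s'_{n+1}$, and then give $s'_n$ the same successors as $s_n$, including $s'_{n+1}$. Call the new graph $R'$. Replacing $s'_n$ by $s_n$ maps $E(R')$ onto $E(R)$. The preimages of a path $v$ are obtained by choosing freely between $s_n$ and $s'_n$ at each $n$ with $v_{n-1}=s_{n-1}$ and $v_n=s_n$. So this is a free extension, and $R'$ is equivalent to $R$.

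Let $P_n$ consist of the diagonal and the pairs $(s'_n,u)$, where $u$ is a successor of $s_{n-1}$ in $R'$. The only predecessors of $s'_n$ are $s_{n-1}$ and $s'_{n-1}$, and they have the same successors. Hence $R'P=R'$, and $R'$ is equivalent to $PR'$. The graph $PR'$ contains $R'$, and in it $s'_n$ is joined to every vertex which could be reached from $s_{n-1}$ in two steps. So every vertex can be reached from the path $s'$ in $\ell-1$ steps. Every vertex can still reach $s'$ in a bounded number of steps. We replace $s$ by $s'$ and repeat.

\emph{Step 2.} Call a vertex \emph{full} if it is joined to every vertex of the next layer. By Step 1 we may assume that each $s_n$ is full. Let $P_n$ consist of the diagonal and all pairs whose first entry is full. Then $PR=R$, so $R$ is equivalent to $RP$. This graph contains $R$, and in it every predecessor of a full vertex of $R$ is full. As every vertex reaches $s$ in a bounded number of steps, finitely many repetitions make all vertices full. The path system is then a free extension of $B$.
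\end{proof}

\begin{proposition}\label{prop:backforth}
Let $W$ be the inverse limit of subshifts $K_0\leftarrow K_1\leftarrow\cdots$, where $K_0$ is a point. Suppose that each bonding map is a stably trivial morphism $K_{k+1}\to K_k\times\Omega_1$ followed by the projection to $K_k$. Then $W\cong\Omega$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:stable}, the projections $\pi_k\colon W\to K_k$ are stably trivial. Moreover, for each $j$, the composition
\[
\pi_{k,j}\colon W\to K_{k+j}\to K_{k+j-1}\times\Omega_1\to\dots\to K_k\times\Omega_j
\]
is a stably trivial lift of $\pi_k$. Note also that every morphism from $W$ to a subshift factors through $\pi_k$ for all large $k$, because its zeroth coordinate is locally constant.

We claim that if $q\colon\Sigma'\to\Sigma$ is a stably trivial morphism of subshifts and $p\colon W\to\Sigma$ is stably trivial, then there is a stably trivial $p'\colon W\to\Sigma'$ with $qp'=p$. Write $p=p_k\pi_k$. By Lemma \ref{lm:stable}(a), $p_k$ is stably trivial. The trivialisation of $q$ gives a stably trivial morphism
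\[
\Sigma\times\Omega\cong\Sigma'\times\Omega\to\Sigma'
\]
over $\Sigma$. It factors through a morphism $\theta\colon\Sigma\times\Omega_j\to\Sigma'$ for some $j$, and $\theta$ is stably trivial, again by Lemma \ref{lm:stable}(a). Then $p'=\theta\circ(p_k\times\mathrm{id})\circ\pi_{k,j}$ is as required.

The system $\Omega=\varprojlim\Omega_k$ also satisfies the hypotheses, so the claim holds for it too. We construct subshifts $\Sigma_0\leftarrow\Sigma_1\leftarrow\cdots$ and compatible stably trivial morphisms $\varphi_n\colon W\to\Sigma_n$ and $\psi_n\colon\Omega\to\Sigma_n$, starting with a point $\Sigma_0$. For even $n$, choose $k\ge n$ such that $\varphi_n$ factors through $\pi_k$, and put $\Sigma_{n+1}=K_k$ and $\varphi_{n+1}=\pi_k$. The resulting map $\Sigma_{n+1}\to\Sigma_n$ is stably trivial, so by the claim $\psi_n$ lifts to a stably trivial $\psi_{n+1}$. For odd $n$, exchange the roles of $W$ and $\Omega$.

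Both sequences of morphisms consist of surjections and separate points. So both $W$ and $\Omega$ are conjugate to $\varprojlim\Sigma_n$.
\end{proof}

\section{\texorpdfstring{$2^f\cong2^g\centernot\implies f\cong g$}{Conjugate hyperspaces of non-conjugate maps}}\label{sec:collapse}

A finite product of mixing shifts of finite type is hyperspace rigid by Theorem \ref{tm:hyp}. An infinite product is still mixing and still has shadowing, but its hyperspace retains nothing of the factors.

\begin{theorem}\label{tm:collapse}
Let $X_1,X_2,\dots$ be non-trivial mixing shifts of finite type, and let $f$ be the product map on $X=\prod_iX_i$. Then $2^f$ is conjugate to the shift on $\Omega$.
\end{theorem}

We need a convenient presentation of the factors. Recall that a finite directed graph is \emph{primitive} if, for some $m$, any two vertices are joined by a path of every length at least $m$.

\begin{lemma}\label{lm:edge}
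Every non-trivial mixing shift of finite type is conjugate to the edge shift of a graph which has an edge whose removal leaves a primitive graph on the same vertices.
\end{lemma}

\begin{proof}
Start with the edge shift of a primitive graph $G$, with $m$ as above, and take a simple cycle $\kappa$ in $G$. Since $G\ne\kappa$, there are edges $a,a'$ not in $\kappa$ such that $a$ starts on $\kappa$ and $a'$ ends on $\kappa$. Let $u$ be a path running around $\kappa$, of length $N+1>m+1$, whose first edge ends where $a'$ ends and whose last edge starts where $a$ starts. Pass to the higher block graph whose vertices and edges are the paths of length $N$ and $N+1$ in $G$. Then $u$ is one of its edges.

Given paths $w,w'$ of length $N$, consider a path $w\,\gamma\,a\,\zeta\,a'\,\gamma'\,w'$ in $G$, where $\gamma$ and $\gamma'$ are shortest possible and $\zeta$ has length $m$ or $m+1$. An occurrence of $u$ in it cannot contain $a$ or $a'$, and does not fit inside $\zeta$. It is not inside $w\gamma$, since $\gamma$ avoids the last edge of $u$. It is not inside $\gamma'w'$, since $\gamma'$ avoids the first edge of $u$. So after $u$ is removed, any two vertices are still joined by paths of two consecutive lengths, and the graph is primitive.
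\end{proof}

\subsection*{Proof of Theorem \ref{tm:collapse}}
Let $X_i$ be the edge shift of a graph $G_i$ with an edge $u_i$ as in Lemma \ref{lm:edge}. For $x=(x^1,x^2,\dots)\in X$, let $w^k_n(x)$ be the word formed by the first $k$ components of $x$ at the positions $n-k,\dots,n+k$. For $A\in2^X$ put
\[
\pi_k(A)=\bigl(w^k_n(A)\bigr)_{n\in\Z},\qquad K_k=\pi_k(2^X).
\]
The system $K_0$ is a point. For $k\ge1$, $K_k$ consists of all sequences $(D_n)$ of non-empty sets of such words in which the suffixes of length $2k$ of the words in $D_n$ are exactly the prefixes of length $2k$ of the words in $D_{n+1}$. Indeed, in such a sequence every word extends to a point $x$ with $w^k_n(x)\in D_n$ for all $n$, and the set of all these points is mapped to $(D_n)$. So each $K_k$ is a one-step shift of finite type, and $2^X=\varprojlim K_k$.

Fix $k\ge0$ and write $u=u_{k+1}$. Define $\tau\colon K_{k+1}\to B=K_k\times\Omega_1$ by $\tau(\pi_{k+1}A)=(\pi_kA,t)$, where
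\[
t_n=1\iff x^{k+1}_n=u\text{ for some }x\in A .
\]
By Proposition \ref{prop:backforth} it suffices to show that $\tau$ is stably trivial. As $\tau$ is a one-block map on a one-step shift, $K_{k+1}$ is the path system of a graph over $B$. We check the hypotheses of Proposition \ref{prop:boolean}.

For $b=(D,t)\in B$ let
\[
S(b)=\{x\in X\mid\text{for all }n,\ w^k_n(x)\in D_n,\text{ and }x^{k+1}_n\ne u\text{ if }t_n=0\},
\]
and put $s(b)=\pi_{k+1}S(b)$. Any finite path in $G_{k+1}$ can be continued in both directions without using $u$. It follows that $\tau s(b)=b$. It also follows that $s(b)_0$ depends only on $D_{-1},D_0,D_1$ and $t_{-k-1},\dots,t_{k+1}$. Hence $s$ is a morphism.

Now let $A\in2^X$ and $b=(D,t)=\tau(\pi_{k+1}A)$, so that $A\subseteq S(b)$. Put
\[
A'=\{z\in S(b)\mid w^{k+1}_0(z)\in w^{k+1}_0(A)\}.
\]
Since $A\subseteq A'\subseteq S(b)$, the point $\pi_{k+1}A'$ lies over $b$, and it has the same zeroth coordinate as $\pi_{k+1}A$. Choose $m$ so that any two vertices of $G_{k+1}$ are joined by a path of length $m$ avoiding $u$. We claim that $w^{k+1}_n(A')=s(b)_n$ for $|n|\ge2k+3+m$.

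By symmetry let $n$ be positive, and take $y\in S(b)$. As $w^k_1(y)\in D_1$, there is $x\in A$ with $w^k_1(x)=w^k_1(y)$. We define a point $z$ as follows.
\begin{itemize}
\item Its first $k$ components agree with $x$ up to position $k+1$, and with $y$ from position $1-k$ on. These prescriptions agree where they overlap.
\item Its component $k+1$ agrees with $x$ up to position $k+1$, continues for $m$ steps avoiding $u$, and agrees with $y$ afterwards.
\item Its other components are arbitrary.
\end{itemize}
Then $z\in S(b)$ and $w^{k+1}_0(z)=w^{k+1}_0(x)$, so $z\in A'$. Also $w^{k+1}_n(z)=w^{k+1}_n(y)$. This proves the claim, and Proposition \ref{prop:boolean} applies.\qed

\begin{corollary}\label{cor:entropy}
For every $h\in(0,\infty]$ there is a mixing homeomorphism $f_h$ of the Cantor set with shadowing, with entropy $h$ and without periodic points, such that $2^{f_h}\cong\Omega$. The shift on $\Omega$, which has points of all periods, also induces $\Omega$.
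\end{corollary}

\begin{proof}
Let $X(a)$ be the edge shift of two cycles of lengths $a$ and $a+1$ with one vertex in common. It is mixing and has no period smaller than $a$. Its entropy $h_a$ is positive and tends to $0$ as $a\to\infty$. We can therefore choose $a_i\to\infty$, with repetitions allowed, so that $\sum_ih_{a_i}=h$. The product of the $X(a_i)$ has the required properties. For the last statement, note that $\Omega$ is a product of full $2$-shifts.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorems \ref{tm:hyp} and \ref{tm:collapse} describe two extremes among mixing systems with shadowing. The presence or absence of expansive points of $2^f$ separates them. In the first case these points are dense and locate the singletons, whereas $\Omega$ has none. We have not classified the systems in between.

Without shadowing, Proposition \ref{prop:crossing} is no longer available, since orbits which come close to each other cannot always be reconnected. Our method therefore leaves open the following.

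\begin{question}
Is every mixing expansive homeomorphism hyperspace rigid? In particular, are pseudo-Anosov homeomorphisms and two-sided mixing sofic shifts hyperspace rigid?
\end{question}

For minimal systems, and for the almost totally minimal systems of \cite{FGP}, the induced map can have very few periodic points, and neither of our constructions applies.

\begin{question}
Do there exist non-conjugate minimal Cantor systems whose induced maps are conjugate?
\end{question}

\end{document}
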